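# Gluing scalar-flat manifolds with boundary: unconditional existence and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaras glued two scalar-flat manifolds with minimal boundary along a submanifold of codimension at least three, assuming equal boundary volumes, isometric embeddings and an orthogonality condition. We remove all three assumptions, prescribe the boundary mean curvature, and obtain smooth convergence. We then give a necessary and sufficient condition, on each summand separately, for the glued boundary to remain minimal. Finally, we prove a rigidity theorem for parallel spinors that needs no control of the metric near the gluing locus. It shows that Calabi–Yau and $G_2$ summands obstruct the gluing at points even when there is no topological obstruction.

## 1. Introduction

### Setting

Let $(X,g)$ be a compact Riemannian manifold of dimension $n\ge3$ with scalar curvature $R_g=0$ and boundary mean curvature $H_g=0$. Here $H$ is the trace of the second fundamental form $\mathrm{II}$, positive for a Euclidean ball. The components $M_1,\dots,M_N$ of $X$ are the *summands*. A summand may be closed, in which case conditions on $H$ are void.

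Let $E\to B$ be a Euclidean vector bundle of rank $m\ge3$ over a compact connected $(n-m)$-manifold, with fibre norm $r$. A *tube* is an embedding $\iota:T\to X$ of one of three kinds.

* **(a) Interior.** $B$ is closed, $T=\{r\le1\}$, and $\iota(T)\cap\partial X=\emptyset$.
* **(b) Boundary.** $B$ is closed, $E=E'\oplus\mathbb R$, $T=\{r\le1,\ x_m\ge0\}$, and $\iota^{-1}(\partial X)=\{x_m=0\}$.
* **(c) Relative.** $B$ has boundary, $T=\{r\le1\}$, and $\iota^{-1}(\partial X)=T|_{\partial B}$.

These conditions do not involve $g$. Fix finitely many pairs of tubes $\iota_\pm:T\to X$, all with disjoint images, such that every summand contains a tube. Different pairs may have different kinds and ranks. We treat each pair separately and omit its index.

Let $K\subset X$ be the union of the cores $\iota_\pm(B)$. Put $r=1$ outside the tubes, $X_\delta=\{r\ge\delta\}$, and $X^\circ=X\setminus K$. Let $S=\{r=1\}\subset T$. The *generalized connected sum* $M$ is obtained by replacing each pair of tubes with a neck $S\times[-1,1]$, where $(\theta,\pm s)$ is identified with $\iota_\pm(s\theta)$ for $s>0$. Thus $X^\circ$ is a dense open subset of $M$. Convergence *away from $K$* means convergence on compact subsets of $X^\circ$, up to the boundary.

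### Previous results

The best known result in this setting is due to Kazaras [K]. He takes two summands with nonempty boundary, with one tube in each, and assumes:

1. $\operatorname{Vol}(\partial M_1)=\operatorname{Vol}(\partial M_2)$;
2. $\iota_+$ and $\iota_-$ induce the same metric on $B$;
3. in case (c), the cores are swept out near $\partial X$ by geodesics normal to $\partial X$.

He constructs scalar-flat metrics on $M$ with small constant boundary mean curvature. They are conformal to $g$ outside fixed tubes and converge to $g$ in $C^2$ away from $K$. The constant is not prescribed.

Call a summand *critical* if it is Ricci-flat with totally geodesic boundary. If, in addition to 1–3, neither summand is critical, Kazaras also obtains converging metrics with $R=H=0$.

For closed manifolds, analogous theorems are due to Joyce [J] for points and Mazzieri [M1, M2] for isometrically embedded submanifolds. Other gluing results at points are in [AGS, CIP]. For critical summands, [K] explains why its method breaks down, but this does not decide whether gluing is possible.

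### New results

None of the assumptions 1–3 is made below.

**Theorem A.** *Suppose every summand has nonempty boundary. For every sequence $c_j<0$ tending to $0$, there are metrics $g_j$ on $M$ with $R=0$ and $H=c_j$ that converge smoothly to $g$ away from $K$. Moreover, $g_j$ is conformal to $g$ on $X_{\delta_j}$, where $\delta_j\to0$.*

Call a summand $M_i$ *flexible* if $M_i$ itself carries metrics with $R\ge0$ and $H\ge0$, not both identically zero, that converge smoothly to $g$ away from $K$. Define *$C^2$-flexible* in the same way, using $C^2$ convergence.

**Theorem B.** *The following are equivalent, with convergence meaning smooth convergence away from $K$.*

* *(i) For every real sequence $c_j\to0$, there are, for large $j$, metrics on $M$ with $R=0$ and $H=c_j$ converging to $g$.*
* *(ii) There are metrics on $M$ with $R=H=0$ converging to $g$.*
* *(iii) There are metrics on $M$ with $R\ge0$ and $H\ge0$ converging to $g$.*
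* *(iv) Every summand is flexible.*

*If (iii) holds with only $C^2$ convergence, then every summand is $C^2$-flexible.*

So the answer does not depend on how the tubes are paired or identified, and one summand cannot compensate for another.

The double of a critical summand is a smooth closed Ricci-flat manifold. (By the double of a closed summand we mean the summand itself.) Call a critical summand *special* if a finite connected cover $Y$ of its double is spin and has a nonzero parallel spinor. All known critical manifolds are special; see [Kr, §2] and the structure theorem of [FW]. Let $Z\subset Y$ be the preimage of $K\cap M_i$ and its mirror image, and consider the condition

$$\text{every parallel form of positive degree on }Y\text{ is exact on a neighbourhood of }Z.\tag{$*$}$$

**Theorem C.**

1. *A summand that is not critical is flexible.*
2. *A special summand is not $C^2$-flexible if $(*)$ holds, or if $Y$ has no metric of positive scalar curvature. In that case no metrics on $M$ with $R,H\ge0$ converge to $g$ in $C^2$ away from $K$, whatever the other summands are.*

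Condition $(*)$ holds if the cores are closed and null-homotopic, for instance points. It also holds for all cores of dimension at most two in a closed manifold with holonomy $G_2$, since the parallel forms have degrees $0,3,4,7$. If $n\le5$, then $Y$ is finitely covered by $T^n$ or $K3\times T^{n-4}$, so it has no metric of positive scalar curvature [GL1]. This gives the following.

**Corollary.** *Suppose every critical summand is special, which is automatic for $n=3$. Suppose also that $n\le5$, or that the cores are closed and null-homotopic. Then (i)–(iv) hold if and only if no summand is critical.*

The obstruction is not topological. Let $C$ be a quintic Calabi–Yau threefold, and let $M$ be the connected sum of two copies of $C\times[0,1]$ at points. As a simply connected spin six-manifold, $C$ admits positive scalar curvature [GL2]. Proposition 4 and Lemma 5 below therefore give metrics on $M$ with $R=H=0$. By Theorem C, no sequence of such metrics converges to the Ricci-flat product metrics away from the gluing points.

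Part 2 of Theorem C rests on the next result.

**Theorem D.** *Let $(Y,g)$ be a closed connected spin manifold with a nonzero parallel spinor. Let $Z\subset Y$ be a compact set that satisfies $(*)$ and whose $\rho$-neighbourhood has volume $O(\rho^3)$. Let $\gamma_j$ be smooth metrics on $Y$ with $R\ge0$ converging to $g$ in $C^1_{\rm loc}(Y\setminus Z)$. Then, for all large $j$, $\gamma_j$ has a nonzero parallel spinor and hence is Ricci-flat.*

Scalar curvature rigidity for metrics close to $g$ on all of $Y$ goes back to Dai, Wang and Wei [DWW]; see also [Kr]. In Theorem D the metrics may degenerate arbitrarily near $Z$, and no index is assumed to be nonzero.

Theorem B applies to all summands, but we do not decide flexibility for critical summands outside Theorem C.

The existence proof keeps the conformal factor near $1$ on each summand by a penalty term. This replaces the balancing of volumes and leaves some positive scalar curvature in small balls. A rapidly oscillating perturbation then removes it.

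## 2. Preliminaries

Put $a=\frac{4(n-1)}{n-2}$ and $q=\frac n{n-2}$, and let $\nu$ be the outward unit normal. The metric $u^{4/(n-2)}\gamma$ has curvatures

$$\tilde R=u^{-\frac{n+2}{n-2}}(-a\Delta u+R_\gamma u),\qquad \tilde H=u^{-q}\big(\tfrac a2\partial_\nu u+H_\gamma u\big).\tag{1}$$

The associated quadratic form is

$$Q_\gamma(\varphi)=\int\big(a|d\varphi|^2+R_\gamma\varphi^2\big)+2\int_\partial H_\gamma\varphi^2 .$$

Since $m\ge3$, each $M_i\setminus K$ is connected and $\{r\le\rho\}$ has volume $O(\rho^3)$. Hence there are cutoffs

$$\chi_\rho\in C_c^\infty(X^\circ),\qquad 0\le\chi_\rho\le1,\qquad \chi_\rho=1\text{ on }X_\rho,\qquad \|d\chi_\rho\|_{L^2}\to0\quad(\rho\to0).\tag{2}$$

Functions in $C_c^\infty(X^\circ)$ need not vanish on $\partial X$. By (2) and truncation, they are dense in $H^1(X)$, and $H^1(X^\circ)=H^1(X)$.

**Connection metrics.** Fix a metric on $B$ and a metric connection on $E$. In case (b), take the connection trivial on the summand $\mathbb R$. In case (c), take both to be products near $\partial B$. A rotationally symmetric fibre metric then determines a *connection metric* on the total space. Its fibres are totally geodesic, and O'Neill's formula [Be, Ch. 9] gives

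$$R=R_{\rm fibre}+R_B-|\mathcal A|^2.\tag{3}$$

Here $|\mathcal A|$ is at most a constant times the radius of the fibre sphere through the point. The part of the boundary corresponding to $\partial X$ is totally geodesic, by reflection in case (b) and by the product structure in case (c). Write $G_0$ for the connection metric with Euclidean fibres.

**Lemma 1 (Hardy inequality).** *For a fixed metric on $X$ there is $C$ such that, for $0<\varepsilon\le\frac12$ and $\varphi\in H^1(X_\varepsilon)$,*

$$\int_{X_\varepsilon}\frac{\varphi^2}{r^2}+\int_{\partial X\cap X_\varepsilon}\frac{\varphi^2}{r}\le C\Big(\int_{X_\varepsilon}|d\varphi|^2+\int_{X_{1/2}}\varphi^2\Big).$$

*Proof.* By a fixed cutoff and the trace theorem, we may assume that $\varphi$ is supported in $\{r<1\}$. We may also use the metric $G_0$. On each ray,

$$(m-2)\int_\varepsilon^1\varphi^2r^{m-3}dr=-\varepsilon^{m-2}\varphi(\varepsilon)^2-2\int_\varepsilon^1\varphi\,\partial_r\varphi\,r^{m-2}dr .$$

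Drop the first term on the right and apply Cauchy–Schwarz. This bounds the interior integral.

For the boundary integral, take a bounded vector field $V$ tangent to the level sets of $r$, with $V=\nu$ on $\partial X$ and $|\operatorname{div}V|\le C/r$. In case (b) use $-\partial_{x_m}+x_mx/r^2$. In case (c) use the horizontal lift of an extension of the normal of $\partial B$. The divergence theorem for $\varphi^2V/r$ bounds the boundary integral by $C\int(\varphi^2/r^2+|d\varphi|^2)$. ∎

We use a logarithmic cutoff, as in [Ko]. Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,\frac14]$ and $\eta=1$ on $[\frac12,\infty)$. Put $\eta_\varepsilon=\eta(\log r/\log\varepsilon)$. Then $\eta_\varepsilon=1$ for $r\le\varepsilon^{1/2}$, and $\eta_\varepsilon=0$ for $r\ge\varepsilon^{1/4}$.

**Lemma 2.** *Let $h_0,h_1$ be smooth metrics on $T$. For small $\varepsilon$, the metric $\eta_\varepsilon h_1+(1-\eta_\varepsilon)h_0$ satisfies*

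$$|R|\le\frac C{|\log\varepsilon|\,r^2},\qquad |H|\le\frac C{|\log\varepsilon|\,r}\tag{4}$$

*on $\{r\le\varepsilon^{1/4}\}$. On $\{\varepsilon^{1/2}\le r\le\varepsilon^{1/4}\}$, this remains true if $h_1$ is changed by a tensor whose $k$-th derivatives are $O(\varepsilon^{1/2}r^{-k})$ for $k=0,1,2$.*

*Proof.* Work in finitely many bundle charts. The metrics are uniformly equivalent to $h_0$. For $k=1,2$, their $k$-th derivatives are $O(1+|\log\varepsilon|^{-1}r^{-k})$. This is $O(|\log\varepsilon|^{-1}r^{-k})$ when $r\le\varepsilon^{1/4}$. The coordinate formulas for $R$ and $H$ now give (4). ∎

**Lemma 3 (penalized conformal problem).** *Let $\gamma$ be a metric on a compact manifold and let $c\le0$. Let $W\ge0$ be smooth and not identically zero on any component. Suppose $Q_\gamma(\varphi)+\int W\varphi^2$ is coercive on $H^1$, as it is when $R_\gamma,H_\gamma\ge0$.*

1. *The problem*
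$$-a\Delta u+R_\gamma u=W(1-u),\qquad \tfrac a2\partial_\nu u+H_\gamma u=cu^q\tag{5}$$
*has a unique nonnegative weak solution in $H^1$. It is smooth and positive, and $Q_\gamma(u)+\int Wu^2\le\int Wu$.*
2. *If $R_\gamma,H_\gamma\ge0$, then $u\le1$. On each component, either $u<1$ everywhere, or $R_\gamma\equiv0$ and $H_\gamma\equiv c$.*
3. *Fix $W$ on $X$. Let $\gamma_j$ be metrics on $X$ with $R,H\ge0$ converging smoothly to $g$ away from $K$, and let $c_j\le0$ tend to $0$. Then the solutions $u_j$ converge smoothly to $1$ away from $K$.*

*Proof.* (1) The trace map $H^1\to L^{q+1}(\partial)$ is bounded. Therefore

$$Q_\gamma(u)+\int W(u-1)^2+\frac{4|c|}{q+1}\int_\partial|u|^{q+1}$$

is a continuous, coercive, strictly convex functional on $H^1$. It has a unique critical point, its minimizer. Replacing $u$ by $|u|$ does not increase it, so the minimizer is nonnegative and solves (5). Testing with $u$ gives the stated inequality.

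Since $c\le0$, $u$ is a subsolution of the linear problem with $c=0$. Moser iteration bounds $u$ locally in terms of its local $L^2$ norm. The $W^{1,p}$ and Schauder estimates then give local $C^{2,\alpha}$ bounds, up to the boundary. The strong maximum principle and the Hopf lemma give $u>0$. Higher estimates follow wherever $u$ is bounded away from zero.

(2) The function $v=1-u$ satisfies $-a\Delta v+Wv=R_\gamma u\ge0$ and $\frac a2\partial_\nu v=H_\gamma u-cu^q\ge0$. So on each component $v>0$ or $v\equiv0$. In the second case, (5) gives $R_\gamma\equiv0$ and $H_\gamma\equiv c$.

(3) By (2) and the local estimates, every subsequence has a further subsequence converging in $C^2_{\rm loc}(X^\circ)$. Write the limit as $1-v$. Then $0\le v\le1$, $-a\Delta_g v+Wv=0$ and $\partial_\nu v=0$. Testing with $\chi_\rho^2v$ gives

$$\int a|d(\chi_\rho v)|^2+W\chi_\rho^2v^2=a\int v^2|d\chi_\rho|^2\to0 .$$

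Hence $v=0$. The higher estimates give smooth convergence. ∎

## 3. Existence

Choose one coordinate ball in each summand, with closure in $X^\circ\setminus\partial X$. Let $w$ be a smooth function compactly supported in these balls and not identically zero on any of them. Put $W=w^2$.

**Proposition 4.** *Let $\gamma$ be a metric on $X$ with $R,H\ge0$, and let $c\le0$. Suppose no summand has both $R_\gamma\equiv0$ and $H_\gamma\equiv c$. Let $u$ solve (5) on $(X,\gamma)$. Then, for small $\varepsilon$, there are metrics $\gamma'_\varepsilon$ on $M$ such that:*

* *$H=c$ and $R=b_\varepsilon^2$, where $b_\varepsilon$ is smooth and $\operatorname{supp}b_\varepsilon=\operatorname{supp}w$;*
* *$\gamma'_\varepsilon$ is conformal to $\gamma$ on $X_{\varepsilon^{1/4}}$;*
* *$\gamma'_\varepsilon\to u^{4/(n-2)}\gamma$ smoothly away from $K$.*

*Proof.* As in [M1], we use Schwarzschild fibres. Let $G_\varepsilon$ be the connection metric with the scalar-flat fibre metric

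$$\big(1+(\varepsilon/r)^{m-2}\big)^{\frac4{m-2}}|dx|^2=\varepsilon^2\big(2\cosh\tfrac{(m-2)s}2\big)^{\frac4{m-2}}(ds^2+d\theta^2),\qquad s=\log(r/\varepsilon).$$

Use the same base metric and connection on both tubes of a pair. On $X_\varepsilon$ put

$$\gamma_\varepsilon=\eta_\varepsilon G_\varepsilon+(1-\eta_\varepsilon)\gamma .$$

The fibre metric is even in $s$. So identifying the two hypersurfaces $\{r=\varepsilon\}$ of each pair gives a smooth Riemannian manifold. We identify it with $M$ by a reparametrization of the neck that fixes $X_{2\varepsilon}$.

On $X_\varepsilon$, the metrics $\gamma_\varepsilon$ are uniformly equivalent to $\gamma$. Their curvatures are as follows.

* On $\{\varepsilon\le r\le\varepsilon^{1/2}\}$, we have $H=0$, and $R$ is bounded by (3). So (4) holds.
* On $\{\varepsilon^{1/2}\le r\le\varepsilon^{1/4}\}$, the $k$-th derivatives of $G_\varepsilon-G_0$ are $O(\varepsilon^{1/2}r^{-k})$. So (4) holds by Lemma 2.
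* On $X_{\varepsilon^{1/4}}$, we have $\gamma_\varepsilon=\gamma$, so $R,H\ge0$.

Fix $\delta\le\frac12$ with $\operatorname{supp}w\subset X_\delta$. Each $M_i\cap X_\delta$ is connected, so the Poincaré inequality gives $\int_{X_\delta}\varphi^2\le C\int_{X_\delta}(|d\varphi|^2+W\varphi^2)$. By Lemma 1 and (4), the negative curvature terms can be absorbed when $\varepsilon$ is small. Thus

$$Q_{\gamma_\varepsilon}(\varphi)+\int W\varphi^2\ge\kappa\|\varphi\|^2_{H^1(X_\varepsilon,\gamma)},$$

with $\kappa>0$ independent of $\varepsilon$.

Let $u_\varepsilon$ solve (5) on $(M,\gamma_\varepsilon)$. By Lemma 3(1), $\|u_\varepsilon\|_{H^1(X_\varepsilon)}$ is bounded. By the local estimates, every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ converges in $C^2_{\rm loc}(X^\circ)$. The limit is nonnegative, belongs to $H^1(X^\circ)=H^1(X)$, and solves (5) on $X^\circ$. By density of $C_c^\infty(X^\circ)$, it is a weak solution on $X$, so it equals $u$. Since $u>0$, we conclude that $u_\varepsilon\to u$ smoothly away from $K$.

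Lemma 3(2) gives $u<1$. Hence $u_\varepsilon<1$ near $\operatorname{supp}w$ for small $\varepsilon$. By (1), the metric $\gamma'_\varepsilon=u_\varepsilon^{4/(n-2)}\gamma_\varepsilon$ has the required properties, with

$$b_\varepsilon=w\,\Big((1-u_\varepsilon)\,u_\varepsilon^{-\frac{n+2}{n-2}}\Big)^{1/2}$$

near $\operatorname{supp}w$ and $b_\varepsilon=0$ elsewhere. ∎

The next lemma removes the remaining scalar curvature. Lowering scalar curvature by $C^0$-small perturbations is due to Lohkamp [Lo]. The oscillating ansatz is the leading term of the one in [ART, W]. Wan [W] combines it with a conformal correction on manifolds without boundary. We need a boundary condition and smooth convergence off the support, so we give a proof.

**Lemma 5.** *Let $\gamma$ be a metric on a compact manifold with $H=c\le0$ constant and $R=b^2$. Suppose $b$ is smooth, compactly supported in a disjoint union of interior coordinate balls, and not identically zero on any component. Let $c_j\to c$. Then, for large $j$, there are metrics with $R=0$ and $H=c_j$ that are conformal to $\gamma$ off $\operatorname{supp}b$ and converge smoothly to $\gamma$ on compact sets disjoint from $\operatorname{supp}b$.*

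*Proof.* We may assume the manifold is connected. On the balls, choose a coordinate function $y$ and an orthonormal coframe $\theta^1=dy/|dy|,\theta^2,\dots,\theta^n$, with dual frame $e_k$. For $f$ supported in the balls, put

$$\gamma^f=\gamma+(e^{2f}-1)(\theta^2)^2+(e^{-2f}-1)(\theta^3)^2 .$$

This metric has the same volume form as $\gamma$. Its scalar curvature has the form

$$P^0(x,f)+\sum_kP^1_k(x,f)\,e_kf+\sum_{k,l}\big(P^2_{kl}(f)\,e_kf\,e_lf+P^3_{kl}(f)\,e_ke_lf\big),$$

with smooth coefficients and $P^0(x,0)=b^2$. The symmetric matrices $P^2,P^3$ involve no derivatives of the coframe, so they can be computed with a constant coframe. For $f=f(x_1)$, the metric $dx_1^2+e^{2f}dx_2^2+e^{-2f}dx_3^2+\cdots$ has scalar curvature $-2f'^2$. Thus $P^2_{11}=-2$ and $P^3_{11}=0$.

For $t\in[\frac12,\frac32]$, let $\gamma_{j,t}=\gamma^f$ with $f=\dfrac{tb}{j|dy|}\sin(jy)$. Since $e_ky=0$ for $k\ge2$, we obtain

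$$R_{\gamma_{j,t}}=(1-t^2)b^2-t^2b^2\cos(2jy)+tP\cos(jy)+O(1/j).\tag{6}$$

Here $P$ is a fixed smooth function supported in $\operatorname{supp}b$. The error bound is uniform and also holds for the $t$-derivative of the error.

Fix $p>n$, with conjugate exponent $p'$. For $u$ near $1$ in $W^{1,p}$, define $F_j(u,t)$ and $F(u,t)$ in $(W^{1,p'})^*$ by

$$F_j(u,t)\varphi=\int\big(a\langle du,d\varphi\rangle_{\gamma_{j,t}}+R_{\gamma_{j,t}}u\varphi\big)+2\int_\partial(cu-c_ju^q)\varphi,$$

$$F(u,t)\varphi=\int\big(a\langle du,d\varphi\rangle_\gamma+(1-t^2)b^2u\varphi\big)+2c\int_\partial(u-u^q)\varphi .$$

One integration by parts in $y$ bounds the contribution of each oscillating term in (6) by

$$Cj^{-1}\|u\varphi\|_{W^{1,1}}\le Cj^{-1}\|u\|_{W^{1,p}}\|\varphi\|_{W^{1,p'}}.$$

Also, $\gamma_{j,t}-\gamma$ and its $t$-derivative are $O(1/j)$. Hence $F_j\to F$ in $C^1$ on a neighbourhood of $(1,1)$.

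We have $F(1,1)=0$ and

$$DF(1,1)(v,s)\varphi=\int\big(a\langle dv,d\varphi\rangle-2sb^2\varphi\big)+2|c|(q-1)\int_\partial v\varphi .$$

If $c<0$ and the boundary is nonempty, this is an isomorphism on the subspace $\{s=0\}$, by the $W^{1,p}$ theory of the Robin problem. Otherwise it is an isomorphism on $\{\int v=0\}\times\mathbb R$, by the theory of the Neumann problem and $\int b^2>0$.

The contraction principle on the corresponding affine subspace gives zeros $(u_j,t_j)\to(1,1)$ of $F_j$. The $u_j$ are positive and, by elliptic regularity, smooth. By (1), $u_j^{4/(n-2)}\gamma_{j,t_j}$ has $R=0$ and $H=c_j$. Off $\operatorname{supp}b$ we have $\gamma_{j,t_j}=\gamma$, and local Schauder estimates give $u_j\to1$ smoothly. ∎

**Proof of Theorem A.** Fix $\delta>0$ and choose $w$ supported in $\{0<r<\delta\}$. Apply Proposition 4 with $\gamma=g$ and $c=c_j$. This is allowed because $H_g=0\ne c_j$ on the nonempty boundary of each summand. By Lemma 3(3), the solutions $u_j$ on $X$ tend smoothly to $1$ on $X_\delta$.

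For each $j$, take $\varepsilon$ sufficiently small and apply Lemma 5 with the constant sequence equal to $c_j$. This gives metrics with $R=0$ and $H=c_j$ that are conformal to $g$ on $X_\delta$ and converge smoothly to $g$ there. Let $\delta\to0$ by a diagonal argument. ∎

**Proof of (iv)⇒(i) in Theorem B.** Fix $\delta$ and $w$ as above. Let $\gamma_l$ be metrics on $X$ given by flexibility. Proposition 4 with $c=0$ and Lemma 3(3) give metrics $\gamma_l'$ on $M$ that converge smoothly to $g$ on $X_\delta$. They have $H=0$ and $R=b_l^2$, with $\operatorname{supp}b_l=\operatorname{supp}w$.

For each $l$, Lemma 5 gives, for large $j$, metrics with $R=0$ and $H=c_j$ converging smoothly to $\gamma_l'$ on $X_\delta$. Let $l\to\infty$ and $\delta\to0$ sufficiently slowly with $j$. ∎

## 4. Necessity of flexibility

The implications (i)⇒(ii)⇒(iii) are immediate. To finish Theorem B, let $g_j$ be metrics on $M$ with $R,H\ge0$ converging to $g$ in $C^k$ away from $K$, where $k=2$ or $k=\infty$. We keep the necks and cap them off on the far side.

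**Step 1: the caps.** Let $\Sigma\supset T$ be the fibrewise one-point compactification of $E$, or of $\{x_m\ge0\}$ in case (b). By (3), small round fibres give a connection metric $G$ on $\Sigma$ with $R>0$ and $H=0$. Put

$$\bar g_\pm=\eta_\varepsilon\,\iota_\pm^*g+(1-\eta_\varepsilon)G ,$$

and set $r=1$ on $\Sigma\setminus T$. These metrics are uniformly equivalent to $G$. By Lemma 2, for some fixed $\kappa_0>0$ they satisfy

$$R\ge\kappa_0-\frac C{|\log\varepsilon|r^2},\qquad H\ge-\frac C{|\log\varepsilon|r}.$$

Apply Lemma 1 on $\Sigma$. For small $\varepsilon$, the form $Q_{\bar g_\pm}$, integrated only over $\{r\ge\varepsilon\}$ and $\partial\Sigma\cap\{r\ge\varepsilon\}$, is coercive on $H^1(\{r\ge\varepsilon\})$. Fix such an $\varepsilon$ with $3\varepsilon<\varepsilon^{1/2}$. Then $\bar g_\pm=\iota_\pm^*g$ on $\{r\le3\varepsilon\}$.

**Step 2: attaching the caps.** In $X$, replace the tube $\iota_+(T)$ by the part $S\times(-3\varepsilon,1]$ of the neck of $M$ together with a copy of $\Sigma\setminus B$. Glue these along $S\times(-3\varepsilon,0)=\{0<r<3\varepsilon\}$.

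Define $\gamma_j$ to be $g_j$ on $X^\circ$ and on $S\times[-2\varepsilon,1]$, and to be $\bar g_-$ on $\{r\ge3\varepsilon\}\subset\Sigma$. In between, interpolate with a fixed cutoff. Do the symmetric construction at $\iota_-(T)$, using a second copy of the neck.

Call the resulting manifold $X'$. Fibrewise inversion identifies each cap with a tube. So, for every $\delta>0$, there is a diffeomorphism $X\to X'$ that is the identity on $X_\delta$.

Let $\Omega\subset X'$ be the union of the regions $\{r\ge\varepsilon\}$ in the caps. On $\Omega$ we have $\gamma_j\to\bar g_\pm$ in $C^2$. Choose a smooth $\zeta:X'\to[0,1]$, supported in the regions $\{r>\varepsilon\}$ of the caps and equal to $1$ on their regions $\{r\ge2\varepsilon\}$. Wherever $\zeta<1$, the metric $\gamma_j$ equals $g_j$ and so has $R,H\ge0$.

Let $Q'_j$ be $Q_{\gamma_j}$ with $R,H$ replaced by $\zeta R,\zeta H$. The curvatures of $\bar g_\pm$ vanish on $\Omega\cap\{\zeta<1\}$. Therefore Step 1 gives, for large $j$,

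$$Q'_j(\varphi)\ge\kappa\Big(\int_{X'}|d\varphi|^2+\int_\Omega\varphi^2\Big),\tag{7}$$

where norms and measures are those of $\gamma_j$, and $\kappa>0$ is independent of $j$.

**Step 3: conformal correction.** Work on the component of $X'$ containing $M_i\setminus K$, which meets $\Omega$. Fix a nonzero smooth $W\ge0$ compactly supported in $M_i\setminus K$. By (7), $Q_j'$ has a minimizer $u_j$ subject to $\int Wu_j=\int W$. It satisfies

$$-a\Delta u_j+\zeta Ru_j=t_jW,\qquad \tfrac a2\partial_\nu u_j+\zeta Hu_j=0,\qquad t_j\int W=Q'_j(u_j)>0 .$$

Testing with the negative part of $u_j$ and using (7) gives $u_j\ge0$. The strong maximum principle and the Hopf lemma give $u_j>0$.

For small $\rho$, the cutoff $\chi_\rho$, extended by zero, is an admissible competitor. Hence $\limsup_jQ'_j(u_j)\le a\|d\chi_\rho\|_{L^2}^2$, and so $Q'_j(u_j)\to0$. It follows that $t_j\to0$. By (7) and the Poincaré inequality, $u_j\to1$ in $H^1_{\rm loc}(M_i\setminus K)$.

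On $M_i\setminus K$ the equations read $-a\Delta u_j=t_jW$ and $\partial_\nu u_j=0$. Their coefficients involve at most first derivatives of $g_j$. Schauder estimates therefore give $u_j\to1$ in $C^k_{\rm loc}$.

By (1), $u_j^{4/(n-2)}\gamma_j$ has

$$\tilde R=u_j^{-\frac{n+2}{n-2}}\big(t_jW+(1-\zeta)Ru_j\big)\ge0,\qquad \tilde H=u_j^{1-q}(1-\zeta)H\ge0,$$

and $\tilde R\not\equiv0$. Pull these metrics back by diffeomorphisms $X\to X'$ that fix $X_{1/j}$. This shows that $M_i$ is flexible if $k=\infty$, and $C^2$-flexible if $k=2$. Theorem B is proved. ∎

## 5. Proof of Theorem D

### An algebraic identity

Let $\mathrm{Cl}$ be the real Clifford algebra of $\mathbb R^n$, with $v^2=-|v|^2$ and orthonormal basis of monomials $e_J$. Let $\tau(x)$ be the scalar part of $x$, and let $x\mapsto\bar x$ be the anti-automorphism with $\bar v=-v$. Then

$$\tau(xy)=\tau(yx),\qquad\langle x,y\rangle=\tau(x\bar y),\qquad \bar e_J=e_J^{-1}.$$

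Write $y^+=y$, and write $y^-$ for the image of $y$ under the automorphism $v\mapsto-v$.

We use the real spinor bundle associated with left multiplication of $\mathrm{Spin}(n)$ on $\mathrm{Cl}$. It has a nonzero parallel section exactly when the usual complex spinor bundle does. Its Dirac operator is self-adjoint and satisfies $D^2=\nabla^*\nabla+R/4$. The bundle associated with conjugation on $\mathrm{Cl}$ is the bundle of differential forms, on which $d+d^*=\sum_i e_i\nabla_i$. See [LM, Ch. II].

For an index $I=(J,\pm)$, put $\Omega_I(x,y)=x\,e_J\,\overline{y^\pm}$. This defines a parallel bilinear map from pairs of spinors to forms.

The sum $\sum_Je_Jze_J^{-1}$ is $2^n$ times the central part of $z$. The central part is the scalar part for even $n$, and the sum of the scalar and top-degree parts for odd $n$. Adding the same expression for $z^-$ gives $2^{n+1}\tau(z)$ in both cases. Taking $z=\bar yy'$, we obtain

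$$\sum_I\langle\Omega_I(x,y),\Omega_I(x',y')\rangle=2^{n+1}\langle x,x'\rangle\langle y,y'\rangle .$$

For a spinor field $\xi$, put $\omega_I=\Omega_I(\xi,\xi)$. Then

$$(d+d^*)\omega_I=\Omega_I(D\xi,\xi)+\sum_i\Omega_I(e_i\xi,\nabla_i\xi).\tag{8}$$

Since $\langle e_i\xi,\xi\rangle=0$, it follows that

$$\sum_I\langle(d+d^*)\omega_I,\omega_I\rangle=2^{n+1}\langle D\xi,\xi\rangle|\xi|^2 .\tag{9}$$

We also need the following fact:

$$\text{the components of degree }0\text{ and }n\text{ of }(d+d^*)\omega_I\text{ vanish wherever }D\xi=0.\tag{10}$$

Indeed, in each of these two degrees, $e_iz$ and $ze_i$ have the same component up to a sign independent of $i$ and $z$. So in the last sum of (8) we may move $e_i$ to the far right. That sum then contains the factor $\sum_i\overline{(\nabla_i\xi)^\pm}\,e_i=\mp\overline{(D\xi)^\pm}$.

### The argument

Suppose that, along a subsequence, $\gamma_j$ has no nonzero parallel spinor. Since $R\ge0$, the Dirac operator $D_j$ is then invertible.

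Identify the spinor bundles of $\gamma_j$ and $g$ isometrically, as in [BG]. The coefficients of the connections $\nabla^j$ and of $D_j$ converge locally uniformly on $Y\setminus Z$ to those for $g$. The volume hypothesis gives cutoffs $\chi_\rho$ as in (2), now for $Z\subset Y$.

Let $\mathcal P\neq0$ be the finite-dimensional space of $g$-parallel spinors, with the pointwise inner product. Fix $w\in C_c^\infty(Y\setminus Z)$ with $w\ge0$ and $\int w\,d\mu_g=1$. Define $w_j$ by $w_j\,d\mu_{\gamma_j}=w\,d\mu_g$. For $\psi\in\mathcal P$, put

$$\Gamma_j\psi=D_j^{-1}(w_j\psi),\qquad \Lambda_j=\max_{|\psi|=1}\ \sup_Y|\Gamma_j\psi| .$$

The Lichnerowicz formula gives

$$\int_Y|\nabla^j\Gamma_j\psi|^2d\mu_{\gamma_j}\le\int_Yw_j^2|\psi|^2d\mu_{\gamma_j}\le C|\psi|^2.\tag{11}$$

It also shows that $|\Gamma_j\psi|^2$ is subharmonic off $\operatorname{supp}w$. So the maximum of $|\Gamma_j\psi|$ is attained on $\operatorname{supp}w$.

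**Step 1: $\Lambda_j\to\infty$.** For a unit $\psi\in\mathcal P$ and fixed small $\rho$,

$$1=\int\langle D_j\Gamma_j\psi,\chi_\rho\psi\rangle d\mu_{\gamma_j}=\int\langle\Gamma_j\psi,D_j(\chi_\rho\psi)\rangle d\mu_{\gamma_j}\le\Lambda_j\big(\|d\chi_\rho\|_{L^1}+o(1)\big).$$

The claim follows because $\|d\chi_\rho\|_{L^1}\to0$.

**Step 2: an almost parallel spinor.** For each $\psi\in\mathcal P$, the spinors $\Gamma_j\psi/\Lambda_j$ and their images under $D_j$ are uniformly bounded. By interior $W^{1,p}$ estimates, a subsequence converges locally uniformly on $Y\setminus Z$. By (11) and Step 1, the limit is $g$-parallel there. It is bounded, so multiplying by $\chi_\rho$ and letting $\rho\to0$ shows that it is weakly parallel on $Y$. Thus it lies in $\mathcal P$.

Applying this to a basis gives a subsequence and a linear map $L:\mathcal P\to\mathcal P$ with $\Gamma_j\psi/\Lambda_j\to L\psi$. The maxima are attained on $\operatorname{supp}w$, where convergence is uniform, so $\|L\|=1$. Moreover, $L$ is symmetric, because

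$$\langle L\psi,\psi'\rangle=\lim_j\Lambda_j^{-1}\int\langle D_j^{-1}(w_j\psi),w_j\psi'\rangle d\mu_{\gamma_j}.$$

Choose a unit eigenvector $\psi$ with eigenvalue $\sigma=\pm1$. Put $\lambda_j=\sigma/\Lambda_j$ and $\xi_j=\lambda_j\Gamma_j\psi$. Then

$$D_j\xi_j=\lambda_jw_j\psi,\qquad|\xi_j|\le1,\qquad\|\nabla^j\xi_j\|_{L^2(\gamma_j)}\le C|\lambda_j|,\tag{12}$$

and $\xi_j\to\psi$ locally uniformly on $Y\setminus Z$.

**Step 3: the limit of (9).** Apply (9) to $\xi_j$ and $\gamma_j$, multiply by the volume form, and divide by $\lambda_j$. Using $d^*=\pm*d\,*$, the result has the form

$$\sum_\ell\pm\lambda_j^{-1}d\alpha_{j,\ell}\wedge\theta_{j,\ell}=2^{n+1}w\,\langle\psi,\xi_j\rangle|\xi_j|^2\,d\mu_g .$$

The sum is finite. Each $\alpha_{j,\ell}$ and $\theta_{j,\ell}$ is a homogeneous component of some $\Omega_I(\xi_j,\xi_j)$, or the $\gamma_j$-Hodge star of one.

The forms $\theta_{j,\ell}$ converge locally uniformly on $Y\setminus Z$ to $g$-parallel forms $\theta_\ell$. By (12), $\lambda_j^{-1}d\alpha_{j,\ell}$ is bounded in $L^2(Y,\gamma_j)$. After passing to a subsequence, it converges weakly in $L^2_{\rm loc}(Y\setminus Z)$ to a form $\beta_\ell$. By lower semicontinuity, $\beta_\ell\in L^2(Y,g)$. Hence $\sum_\ell\pm\beta_\ell\wedge\theta_\ell=2^{n+1}w\,d\mu_g$ almost everywhere, and

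$$\sum_\ell\pm\int_Y\beta_\ell\wedge\theta_\ell=2^{n+1}.\tag{13}$$

**Step 4: every term of (13) is zero.** Suppose first that $\theta_\ell$ has degree zero, so that it is constant. Then $d\alpha_{j,\ell}$ has top degree, and by (10) it is supported in $\operatorname{supp}w$. Its integral is zero by Stokes' theorem. Hence $\int\beta_\ell=0$.

Suppose now that $\theta_\ell$ has positive degree. By $(*)$, there is a smooth form $\phi$ on $Y$ with $\theta_\ell=d\phi$ near $Z$. For small $\rho$, the form

$$\theta^\rho=\theta_\ell-d\big((1-\chi_\rho)\phi\big)$$

is closed and compactly supported in $Y\setminus Z$. Stokes' theorem gives $\int d\alpha_{j,\ell}\wedge\theta^\rho=0$, and so $\int\beta_\ell\wedge\theta^\rho=0$. By (2), $\theta^\rho\to\theta_\ell$ in $L^2$. Hence $\int\beta_\ell\wedge\theta_\ell=0$.

This contradicts (13) and proves Theorem D. ∎

## 6. Proof of Theorem C

**Part 1.** This is the first variation argument of Bourguignon and Kazdan–Warner [KW]. For a symmetric tensor $h$ on $M_i$, let $\lambda(t)$ be the first eigenvalue of $Q_{g+th}$ relative to the $L^2$ norm. At $t=0$ it is zero and simple, with constant eigenfunction. Since $R_g=H_g=0$,

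$$\lambda'(0)\operatorname{Vol}(M_i)=\frac d{dt}\Big|_{t=0}Q_{g+th}(1)=-\int_{M_i}\langle\operatorname{Ric},h\rangle-\int_{\partial M_i}\langle\mathrm{II},h\rangle .$$

If $M_i$ is not critical, choose $h$ to make this positive. The suitably normalized positive first eigenfunctions $u_t$ tend smoothly to $1$. For small $t>0$, the metric $u_t^{4/(n-2)}(g+th)$ has $R>0$ and $H=0$. So $M_i$ is flexible.

**Part 2.** It suffices to prove the following lemma. Indeed, the metrics it provides lift to positive scalar curvature metrics on $Y$ converging to $g$ in $C^1_{\rm loc}(Y\setminus Z)$. This is impossible if $Y$ has no such metric, and it contradicts Theorem D if $(*)$ holds. The assertion about $M$ then follows from the last sentence of Theorem B.

**Lemma 6.** *If a critical summand is $C^2$-flexible, then its double carries smooth metrics with $R>0$ that converge to the doubled metric in $C^1$ away from $K$ and its mirror image.*

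*Proof.* We use the doubling construction of Gromov and Lawson [GL1] (see also [BH]), keeping track of first derivatives. Let $\gamma_j$ be given by $C^2$-flexibility.

*Strict inequalities.* The form $Q_{\gamma_j}$ is coercive, so we can solve $-a\Delta v_j+Rv_j=1$ and $\frac a2\partial_\nu v_j+Hv_j=1$. Make the conformal change with $u=1+s_jv_j$, where $s_j>0$ is small enough to preserve convergence. Now $R>0$ and $H>0$. This finishes the closed case.

*The collar.* Otherwise, write $g=dt^2+g_t$ in normal coordinates $(x,t)$ near the boundary, and use this collar to define the smooth double. We have $\partial_tg_t=0$ at $t=0$. The equation $\operatorname{Ric}=0$ expresses $\partial_t^2g_t$ as $2\operatorname{Ric}(g_t)$ plus a quadratic expression in $\partial_tg_t$. By induction, all odd $t$-derivatives of $g_t$ vanish at $t=0$. So the doubled metric is smooth.

*Matching normals.* Let $\mathbf n_j$ be the inward unit normal of $\gamma_j$, and put

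$$z_j=\log dt(\mathbf n_j),\qquad U_j=\frac{z_j}{e^{z_j}-1}(\mathbf n_j-\partial_t),\qquad V_j=\chi(t/t_j)\,t\,U_j(x).$$

Here $\chi$ is a fixed compactly supported cutoff equal to $1$ near $0$, and the fraction is $1$ when $z_j=0$. We have $U_j\to0$ in $C^2_{\rm loc}(\partial M_i\setminus K)$. If $t_j\to0$ sufficiently slowly, then $V_j\to0$ in $C^2$ away from $K$.

The time-one flow of $V_j$ fixes the boundary, and its differential there sends $\partial_t$ to $\mathbf n_j$. It tends to the identity in $C^2$ away from $K$. After pulling back, we may therefore assume that $\partial_t$ is the inward unit normal of $\gamma_j$, and that $\gamma_j\to g$ in $C^1$ away from $K$.

*Smoothing.* Fix $\gamma=\gamma_j$. Choose a smooth even function $F$ with $F(s)=|s|$ for $|s|\ge1$ and $F''>0$ on $(-1,1)$. Put $f(t)=\delta F(t/\delta)$. With $k,l$ denoting tangential indices, define

$$\hat\gamma_{kl}(x,t)=\gamma_{kl}(x,f(t)),\qquad \hat\gamma_{tt}(x,t)=\gamma_{tt}(x,f(t)),\qquad \hat\gamma_{kt}(x,t)=f'(t)\,\gamma_{kt}(x,f(t)).$$

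This is a smooth metric on the double. It agrees with $\gamma$ or its mirror image for $|t|\ge\delta$.

The coordinate formula for $R$ contains neither $\partial_t^2\gamma_{tt}$ nor $\partial_t^2\gamma_{kt}$. At $t=0$ we have $\gamma_{kt}=0$ and $\gamma_{tt}=1$. There the coefficient of $\partial_t^2\gamma_{kl}$ in $R$ is $-\gamma^{kl}$, and $-\gamma^{kl}\partial_t\gamma_{kl}=2H_\gamma$. Since $\delta f''$ is bounded, for $|t|\le\delta$ we obtain

$$R_{\hat\gamma}(x,t)=R_\gamma(x,f(t))+2f''\big(H_\gamma(x)+O(\delta)\big)+O(1-|f'|),$$

with constants independent of $\delta$. For small $\delta$ the middle term is nonnegative. Where $1-|f'|$ is below a fixed small threshold, the first term dominates the last. Elsewhere $f''\ge\mathrm{const}/\delta$, and the middle term dominates. Thus $R_{\hat\gamma}>0$ for small $\delta$.

Finally, for $|t|\le\delta$, the metric $\hat\gamma$ and its tangential derivatives are within $O(\delta)$ of those of $\gamma$ at $(x,0)$. Also

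$$|\partial_t\hat\gamma(x,t)|\le C_F\,|\partial_t\gamma(x,0)|+O(\delta),$$

where $C_F$ depends only on $F$. Since $\partial_tg=0$ at $t=0$, choosing $\delta=\delta_j$ sufficiently small gives the required $C^1$ convergence. ∎
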